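# Shortening of the localization length by a parallel magnetic field in a two-dimensional hopping conductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The positive magnetoresistance (PMR) of a single two-dimensional layer in a parallel field is usually ascribed to spin blockade at the two ends of a hop. We show that the blockade also acts on the spins passed on the way, and therefore changes the localization length. We treat a disordered Hubbard model with free spins, a flat band and hopping of random sign, and sum all directed tunneling paths. We prove that the mean logarithm of the tunneling probability decreases monotonically with the Zeeman splitting $h$. The decrease per intermediate site is at least $\nu\ln[2/(1+\operatorname{sech}(h/2T))]$, where $\nu$ is the fraction of singly occupied sites. As a result, the characteristic temperature of variable-range hopping becomes a function of $h/T$, and the logarithm of the PMR is proportional to the hop length.

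---

In the variable-range-hopping (VRH) regime, the resistivity of a two-dimensional (2D) system is

$$\rho=\rho_0e^{\xi},\qquad \xi=(T_0/T)^x. \tag{1}$$

With a Coulomb gap, $x=1/2$ and $T_0\propto1/a$, where $a$ is the localization length. This is the Efros–Shklovskii (ES) law. With a constant density of states, Mott's law holds, with $x=1/3$ and $T_0\propto1/a^2$ [1]. Shlimak, Khondaker, Pepper and Ritchie [2] found that a parallel field $B$ raises the VRH resistivity of a single GaAs/AlGaAs layer severalfold and steepens its temperature dependence. They proposed a qualitative explanation in terms of doubly occupied states.

That mechanism is due to Kurobe and Kamimura [3]. Sites at the Fermi level change their occupation either as $0\leftrightarrow1$ or as $1\leftrightarrow2$, and spin alignment blocks hops between the two types. The quantitative theory was given by Clarke, Glazman and Matveev [4] and by Meir [5]. If $f$ is the fraction of sites of one type and $T\ll h\ll T\xi$, then [4]

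$$\ln[\rho(B)/\rho(0)]=f(1-f)\,h/T. \tag{2}$$

In this theory $a$ does not depend on the field, and the effect is only of order unity at $h\sim T$.

A second mechanism involves the sites that scatter the tunneling electron [6]. Shklovskii and Spivak [7] and Zhao *et al.* [8] argued that free spins on these sites destroy the interference between paths, and that aligning them gives a PMR (see also Ref. [9]). The work closest to ours is that of Shumilin and Kozub [10]. They calculated this effect for a single scatterer. For long hops they used numerics and an approximation controlled by an exponentially broad distribution of energies. Since this effect comes from interference, it vanishes for a single path. Virtual double occupancy of a scatterer enters the low-field spin-memory effect of Ref. [11]. Numerical studies of disordered Hubbard models also find that Zeeman splitting favors localization [12,13].

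To our knowledge, neither the sign nor the size of the spin effect on $a$ has been established for the full sum over paths. In this paper we establish the sign at all fields, together with an explicit lower bound that does not depend on the Hubbard energy $U$ at given $\nu$. The effect survives for a single path, where we find its weak-field and saturated values exactly.

We consider a square lattice with the Hamiltonian

$$H=\sum_j\Big[\epsilon_jn_j+Un_{j\uparrow}n_{j\downarrow}-\tfrac h2(n_{j\uparrow}-n_{j\downarrow})\Big]+\sum_{\langle ij\rangle,\sigma}\big(t_{ij}c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.}\big). \tag{3}$$

The levels $\epsilon_j$ are independent, identically distributed, and measured from the Fermi level. A site with $-U<\epsilon_j<0$ carries a spin, and $\nu$ is the probability of this event. Unless stated otherwise, we make two assumptions about the disorder.

- (S) The $t_{ij}$ are independent of each other and of the levels, and $t_{ij}$ and $-t_{ij}$ are equally probable.
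- (D) Either the band is flat and extends at least $U$ beyond both ends of the interval $(-U,0)$, or $\nu=1$ and the levels have any distribution symmetric about $-U/2$.

The logarithms of $|t_{ij}|$ and of the energy denominators below are taken to have finite means.

As in Ref. [6], we keep the lowest nonvanishing order in $t$. The splitting $h$ and the energies of the two end sites are small compared with $U$. The long-range interaction enters only through the Coulomb gap at the end sites. We take $T\gg t^2/U$, so that the spins are free, and we let them relax between hops [10]. With $y=h/2T$, each spin then has the populations $p_{\uparrow,\downarrow}=e^{\pm y}/(2\cosh y)$. We write

$$m=\tanh y,\qquad q=2/\cosh y=2\sqrt{1-m^2}.$$

Let the ends of a hop be $N+1$ lattice steps apart. The sites between them form $N$ layers, according to their distance from the initial site, and every shortest path $\Gamma$ visits each layer once. In the lowest order, each bond of a path acts once, in any sequence. The total $S_z$ is conserved, so $h$ drops out of the energy denominators.

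Write each denominator as $1/E=\int_0^\infty e^{-E\tau}d\tau$. The sum over sequences then becomes an integral over the times $\tau_0,\dots,\tau_N$ at which the bonds act, with $\tau_0=0$. The $k$th site of the path is excited only between $\tau_{k-1}$ and $\tau_k$, so the integral factorizes in the differences $\tau_k-\tau_{k-1}$. A singly occupied site contributes $g_1c^\dagger_\sigma c_{\sigma'}-g_2c_{\sigma'}c^\dagger_\sigma$, where $\sigma$ and $\sigma'$ are the incoming and outgoing spins, $g_1=1/|\epsilon|$ and $g_2=1/(\epsilon+U)$. The tunneling amplitude is therefore

$$A=\sum_\Gamma t_\Gamma R_{j_N}\cdots R_{j_1}, \tag{4}$$

where $t_\Gamma$ is the product of the hopping elements along $\Gamma$, and

$$R=\alpha+\beta\,\boldsymbol\sigma\cdot\boldsymbol\tau,\qquad \alpha=\frac{g_1-g_2}{2},\qquad \beta=\frac{g_1+g_2}{2}. \tag{5}$$

The Pauli matrices $\boldsymbol\sigma$ and $\boldsymbol\tau$ act on the tunneling spin and on the site spin, respectively. Equation (5) is the familiar Schrieffer–Wolff amplitude [14]. It equals $g_1$ in the triplet state and $-(g_1+2g_2)$ in the singlet state. For an empty or doubly occupied site, $\beta=0$ and $\alpha=-1/\epsilon$ or $-1/(\epsilon+U)$.

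Let $P_{\sigma'\sigma}={\rm Tr}\,\varrho A^\dagger_{\sigma'\sigma}A_{\sigma'\sigma}$, where $\varrho$ is the thermal state of the intermediate spins and $\sigma,\sigma'=\pm1$ now refer to the ends of the hop. Define

$$Q(y)=\tfrac12\sum_{\sigma\sigma'}e^{-y(\sigma'-\sigma)/2}P_{\sigma'\sigma},\qquad F(y)=\langle\ln Q(y)\rangle, \tag{6}$$

where the brackets denote the disorder average.

The hopping rate contains the same four $P_{\sigma'\sigma}$. They are weighted by the probabilities that the initial site can supply spin $\sigma$ and that the final site can accept spin $\sigma'$. These weights produce the effect of Refs. [3–5]. Each probability lies between $p_\downarrow$ and 1, so the weights change the logarithm of the rate by $O(1+y)$, uniformly in $N$. The dependence on the hop length is thus contained in $F$.

Our main result is the following. *Under (S) and (D), for every $N$ and every direction of the hop,*

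$$F(y_2)\le F(y_1)\qquad\text{for }0\le y_1<y_2\le\infty, \tag{7}$$

$$F(0)-F(y)\ \ge\ N\nu\,\Phi(y),\qquad \Phi(y)=\ln\frac{2}{1+\operatorname{sech}y}, \tag{8}$$

$$F(0)-F(y)\ \le\ N\left(\tfrac38y^2+Cy^3\right)\qquad\text{for }y\le1, \tag{9}$$

*where $C$ is an absolute constant.* The function $\Phi$ starts as $y^2/4$ and tends to $\ln2$.

To prove this, we first carry out the thermal average. For one spin, the operators

$$e_0=1,\qquad e_1=\frac{\tau_z-m}{\sqrt{1-m^2}},\qquad e_2=\frac{\tau_-}{\sqrt{p_\uparrow}},\qquad e_3=\frac{\tau_+}{\sqrt{p_\downarrow}}$$

are orthonormal in the scalar product ${\rm Tr}\,\varrho X^\dagger Y$. Here $\tau_\pm=(\tau_x\pm i\tau_y)/2$, and $\sigma_\pm$ is defined in the same way.

In the expansion of Eq. (5) in this basis, raising or lowering the tunneling spin has the weight $4p_{\uparrow,\downarrow}\beta^2=qe^{\pm y}\beta^2$. The number of raisings minus the number of lowerings is $(\sigma'-\sigma)/2$, so the factors $e^{\pm y}$ cancel against the exponential in Eq. (6). Hence $Q=\frac12\|\hat A\|^2$, where $\hat A$ is given by Eq. (4) with $R$ replaced by

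$$\hat R=(\alpha+m\beta\sigma_z)\,e_0+\beta\Big[\sqrt{1-m^2}\,\sigma_ze_1+\sqrt q\,(\sigma_+e_2+\sigma_-e_3)\Big]. \tag{10}$$

A site not on the path contributes $e_0$. The squared norm is the sum of the squared moduli of all $2\times2$ matrix elements of all components in the product basis. This expression remains meaningful at $y=\infty$. It also allows different fields in different layers, so that we can change the field one layer at a time, as in Lindeberg's replacement method.

Choose a layer and write $\hat A=\sum_jX_j\hat R_jY_j$. Here $j$ runs over the layer, $Y_j$ involves only earlier layers, and $X_j$ involves only later ones. No path contains two sites of the same layer. The terms with $e_1$, $e_2$ or $e_3$ at site $j$ are therefore orthogonal to each other and to all other terms, and

$$Q=\Big\|\sum_j(\alpha_jb_j+m\beta_jc_j)\Big\|^2+\sum_j\beta_j^2\Big[(1-m^2)\|c_j\|^2+q\,d_j\Big]. \tag{11}$$

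Here

$$b_j=\frac{X_jY_j}{\sqrt2},\qquad c_j=\frac{X_j\sigma_zY_j}{\sqrt2},\qquad d_j=\frac{\|X_j\sigma_+Y_j\|^2+\|X_j\sigma_-Y_j\|^2}{2},$$

and none of these depends on the levels in the chosen layer.

Next we use the symmetries of the disorder. Reversing the signs of the bonds that enter site $j$ is equivalent to $R_j\to-R_j$. By (S), we may therefore multiply each $R_j$ by an independent random sign and then hold the $t_{ij}$ fixed. By (D), exchanging $g_1$ and $g_2$ at a site preserves the distribution, and this exchange reverses $\alpha$ at fixed $\beta$. Thus all $\alpha_j$ and $\beta_j$ may be given independent, unbiased signs.

Equation (7) now follows. Let the chosen layer be in the field $y_2$. Write $\beta_j=\eta_j\beta_j'$, where $\beta_j'$ has an unbiased sign and the $\eta_j=\pm1$ are independent with mean $m_1/m_2$. Averaging over the $\eta_j$ turns the first term of Eq. (11) into

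$$\Big\|\sum_j(\alpha_jb_j+m_1\beta'_jc_j)\Big\|^2+(m_2^2-m_1^2)\sum_j\beta_j^2\|c_j\|^2 .$$

The averaged $Q$ is then Eq. (11) with the parameters $m_1$ and $q_2$. Since $q_2<q_1$, it does not exceed the value in the field $y_1$. By concavity of the logarithm, raising the field in one layer cannot increase $F$. Repeating this for all layers gives Eq. (7).

To obtain Eqs. (8) and (9), we switch the field on layer by layer, starting from the last. The earlier layers are then always at zero field, where the coefficient of $e_0$ in Eq. (10) is a scalar. Because $\sigma_z^2+2(\sigma_+\sigma_-+\sigma_-\sigma_+)=3$, the matrix $Y_jY_j^\dagger$ summed over components is proportional to the unit matrix. Consequently

$$\|c_j\|^2=d_j=\|b_j\|^2\equiv w_j .$$

Put $u=\sum_j\alpha_jb_j$, $v=\sum_j\beta_jc_j$ and $K=\sum_j\beta_j^2w_j$. One step lowers $F$ by

$$D=\Big\langle\ln\frac{\|u\|^2+3K}{\|u+mv\|^2+(1-m^2+q)K}\Big\rangle. \tag{12}$$

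Averaged over the signs of the $\beta_j$, the vector $v$ has zero mean and $\|v\|^2$ has mean $K$. By concavity, replacing the denominator by its mean $\|u\|^2+(1+q)K$ can only lower $D$. The resulting logarithm is a convex function of $\|u\|^2$. So $D$ is lowered again if we replace $\|u\|^2$ by $\sum_j\alpha_j^2w_j$, its mean over the signs of the $\alpha_j$. With $s_j=\alpha_j^2+z\beta_j^2$, this gives

$$D\ \ge\ \int_{1+q}^3dz\,\Big\langle\frac{\sum_j\beta_j^2w_j}{\sum_js_jw_j}\Big\rangle\ \ge\ \int_{1+q}^3\frac{dz}{1+z}\,\Big\langle\frac{\sum_j's_jw_j}{\sum_js_jw_j}\Big\rangle. \tag{13}$$

The primed sum runs over singly occupied sites, on which $|\alpha_j|\le|\beta_j|$.

The last average equals 1 if $\nu=1$. For the flat band it is at least $\nu$, for the following reason. On a singly occupied site,

$$s_j\ge\tfrac12(g_1^2+g_2^2)\ge\frac1{2E^2},\qquad E=\min(|\epsilon|,\epsilon+U),$$

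and $\sqrt2E$ is uniform on $(0,U/\sqrt2)$. On an empty or doubly occupied site, $s_j^{-1/2}$ is uniform on an interval that starts at zero and has length at least $U$. So $s_j$ is stochastically larger on singly occupied sites.

The share $s_jw_j/\sum_is_iw_i$ increases with $s_j$, and its other arguments are independent of $\epsilon_j$. Its mean given single occupancy is therefore at least its unconditional mean. The unconditional means add up to 1, and single occupancy has probability $\nu$, which proves the claim. Hence $D\ge\nu\ln[4/(2+q)]=\nu\Phi$, and summing over the layers gives Eq. (8).

For Eq. (9), let $K'=(1-m^2+q)K$ and $L=\|u\|^2+K'$. If $K=0$, the logarithm in Eq. (12) vanishes. Otherwise we expand

$$\ln(\|u+mv\|^2+K')=\ln L+\frac{2m\,{\rm Re}(u,v)}{L}+m^2\left[\frac{\|v\|^2}{L}-\frac{2[{\rm Re}(u,v)]^2}{L^2}\right]+O\!\left(\frac{m^3\|v\|^3}{K'^{3/2}}\right).$$

The constant in the remainder is absolute, because $\ln(1+\|\cdot\|^2)$ has bounded third derivatives.

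On averaging over the signs of the $\beta_j$, the linear term vanishes. The mean of $[{\rm Re}(u,v)]^2$ is at most $\|u\|^2K$, and the mean of $\|v\|^4$ is at most $3K^2$. Also $K'=[3-2m^2+O(m^4)]K$. With $p=3K/(\|u\|^2+3K)$, we find

$$D\le m^2\big\langle p-\tfrac23p^2\big\rangle+O(m^3)\le\tfrac38m^2+O(m^3). \tag{14}$$

Since $m\le y$, this completes the proof.

Along a lattice axis there is only one path, and the effect can be evaluated exactly. Equation (10) gives $Q=|t_\Gamma|^2\langle+|M_N\cdots M_1|+\rangle$, where $|+\rangle=(1,1)/\sqrt2$ and

$$M=\alpha^2+\beta^2+2m\alpha\beta\,\sigma_z+q\beta^2\sigma_x. \tag{15}$$

At zero field, $|+\rangle$ is an eigenvector of every $M$. On a site with a spin, the eigenvalue is $\alpha^2+3\beta^2=g_1^2+g_1g_2+g_2^2$. At infinite field, $M={\rm diag}(g_1^2,g_2^2)$ on such a site, and the two entries have the same mean logarithm. For levels uniform on $(-U,0)$, the law of large numbers gives

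$$\lim_{N\to\infty}\frac{F(0)-F(\infty)}{N}=\nu\int_0^1\ln\frac{1-\zeta+\zeta^2}{(1-\zeta)^2}\,d\zeta=\frac{\pi\nu}{\sqrt3}. \tag{16}$$

Thus each spin passed costs a factor $e^{\pi/\sqrt3}\approx6.1$ in probability, although nothing interferes.

In weak fields, the $\sigma_z$ term of Eq. (15) enters at order $y^2$ only through products of $\alpha\beta$ at two different sites, and these average to zero. What remains is the change of $q$, which gives

$$F(0)-F(y)\simeq N\nu y^2\Big\langle\frac{\beta^2}{\alpha^2+3\beta^2}\Big\rangle,$$

with the average taken over singly occupied sites. For uniform levels this average is $\pi/(6\sqrt3)\approx0.30$. It tends to $1/4$ when the levels concentrate near the two ends of $(-U,0)$. The weak-field coefficient $1/4$ in Eq. (8) is therefore optimal.

At full polarization, each of our two assumptions can be relaxed. In this limit $Q=\frac12(|A_\uparrow|^2+|A_\downarrow|^2)$, where $A_\sigma$ is the scalar path sum with the site factors $\gamma=\alpha+\sigma\beta$. On a site with a spin, $\gamma=g_1$ or $-g_2$.

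First drop (S), so that the $t_{ij}$ are arbitrary fixed numbers, for example all equal. If $\nu=1$ and the levels are symmetric about $-U/2$, then

$$F(0)-F(\infty)\ge N\ln\tfrac32-\ln2. \tag{17}$$

To see this, let $Z=\sum_\Gamma|t_\Gamma|^2\prod_{j\in\Gamma}\beta_j^2$. The components of $\hat A$ in which no site of a path carries $e_0$ give $Q(0)\ge3^NZ$. On the other hand, averaging over the exchanges $g_1\leftrightarrow g_2$ bounds the mean of $|A_\sigma|$ by $\sum_\Gamma|t_\Gamma|\prod\beta_j$. This sum is at most $(2^NZ)^{1/2}$, since there are at most $2^N$ paths. Now use $Q(\infty)\le\frac12(|A_\uparrow|+|A_\downarrow|)^2$ and concavity. The result is $F(\infty)\le\langle\ln(2^{N+1}Z)\rangle$, which proves Eq. (17).

Next keep (S) and drop (D). For any distribution of levels, including the case $U=\infty$, both polarized channels obey $\langle\ln|A_\sigma|^2\rangle\le F(0)$. If $\nu=1$ and $1/\lambda\le g_1/g_2\le\lambda$ at every site, then

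$$F(0)-\langle\ln|A_\sigma|^2\rangle\ge N\ln(1+\lambda^{-1}+\lambda^{-2}). \tag{18}$$

For the proof, multiply $\hat A$ on the left by $\sqrt2$ times the projector on spin $\sigma$. This leaves $Q(0)$ unchanged and makes $Q(\infty)=|A_\sigma|^2$. Switch on the infinite field from the last layer, as before. Now $c_j=\sigma b_j$, so one step replaces $\|u\|^2+3K$ by $\|\sum_j\gamma_jb_j\|^2$.

For any vectors $b_0,b$, any $\kappa\ge0$ and an unbiased sign $\eta$,

$$\big\langle\ln(\|b_0+\eta\gamma b\|^2+\kappa)\big\rangle_\eta\le\big\langle\ln(\|b_0+\eta\alpha b\|^2+\kappa+r\|b\|^2)\big\rangle_\eta,\qquad r=|\gamma^2-\alpha^2|. \tag{19}$$

Indeed, put $G=\|b_0\|^2+\kappa$, $w=\|b\|^2$ and $J={\rm Re}(b_0,b)$. The two sides are half the logarithms of

$$(G+\gamma^2w)^2-4\gamma^2J^2\qquad\text{and}\qquad[G+(\alpha^2+r)w]^2-4\alpha^2J^2 .$$

The inequality is immediate if $\gamma^2\ge\alpha^2$. Otherwise the second expression exceeds the first by at least $4r(Gw-J^2)\ge0$.

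Apply Eq. (19) to each site of the layer in turn, and note that $r_j\le\beta_j^2+2|\alpha_j\beta_j|\le3\beta_j^2$. The convexity argument that led to Eq. (13) then gives

$$D\ge\Big\langle\ln\frac{\sum_j(\alpha_j^2+3\beta_j^2)w_j}{\sum_j(|\alpha_j|+|\beta_j|)^2w_j}\Big\rangle\ge0 .$$

On a site with a spin, $|\alpha|+|\beta|=\max(g_1,g_2)$, and Eq. (18) follows. In particular, the upper Hubbard band need not reach the Fermi level, because it is occupied only virtually.

We now turn to the resistivity, again under (S) and (D). Here we rely on the standard percolation theory of VRH [1,7], in which the tunneling exponent of a long hop of length $l$ is identified with its mean, $2l/a=-F$. Let $\Lambda$ be the largest zero-field value of $-F/N$ among the directions. It is approximately $2\ln(E_*/t)$, where $E_*$ is a typical energy denominator.

By Eq. (8), the field multiplies $1/a$ in every direction by at least $1+\nu\Phi/\Lambda$. The percolation threshold is monotonic in the link exponents. So in the ES regime, to leading order in the zero-field exponent $\xi_0$ at fixed $B/T$,

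$$\frac{T_0(y)}{T_0(0)}\ge1+\frac{\nu\Phi(y)}{\Lambda},\qquad \ln\frac{\rho(B)}{\rho(0)}\ge\xi_0\left[\sqrt{1+\frac{\nu\Phi(y)}{\Lambda}}-1\right]. \tag{20}$$

In the Mott regime the first bound is squared, and the square root becomes the power $2/3$.

At fixed $B/T$, the bound (20) grows in proportion to the hop length, whereas Eq. (2) stays constant. For long hops the present effect therefore exceeds the end-site effect by an arbitrarily large factor. Long hops are compatible with $T\gg t^2/U$ when $t/U$ is small. In weak fields, Eqs. (8) and (9) give $\ln[\rho(B)/\rho(0)]\sim B^2/B_0^2$. Up to bounded factors, $B_0^2\propto T^{5/2}$ for the ES law and $B_0^2\propto T^{7/3}$ for Mott's law.

The form of the temperature dependence changes as well. By Eq. (7), $T_0$ is a nondecreasing function of $B/T$. At fixed field in the ES regime,

$$-\frac{\partial\ln\xi}{\partial\ln T}=\frac12+\frac12\,\frac{d\ln T_0}{d\ln y}\ \ge\ \frac12. \tag{21}$$

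By Eq. (20), the excess over $1/2$, integrated over $\ln T$ through the crossover, is at least $\frac12\ln(1+\nu\ln2/\Lambda)$. Spin alignment alone thus steepens the hopping law, with no change in the prefactor.

These results reproduce three qualitative features of Ref. [2]: a PMR independent of the in-plane field direction, its growth on cooling, and a steeper $\rho(T)$ in the field. They do not single out the measured exponent $x\approx0.8$, and they do not reproduce the measured $B_0^2\propto T^{1.2}$. Those samples are close to the metal–insulator transition, where exchange between the spins and higher orders in $t$ may matter; neither is treated here. A direct test requires a more strongly localized layer with free spins. There, for long hops at moderate $B/T$, the ratio $\xi(B)/\xi(0)$ should depend on $B/T$ alone. The end-site theory [4,5] predicts instead that it depends on $B/(T\xi_0)$.
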